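\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem*{exa*}{Example}
\setlist[enumerate,1]{label=(\arabic*)}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\An}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Rg}{\mathbb R_{\ge 0}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cpl}{\mathrm{c}}
\newcommand{\pD}{{}^{p}\!D}
\newcommand{\ul}{\underline}
\newcommand{\Shan}{\operatorname{Sh}^{\mathrm{an}}}
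\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\coSh}{coSh}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\tfib}{tfib}
\DeclareMathOperator*{\tcof}{tcof}
\DeclareMathOperator*{\colim}{colim}

\title{Sheaves on symmetric products and finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyckerhoff, Heine and Schneider proved that analytic expansion identifies
constructible sheaves on the infinite symmetric products of $\Rg$ and $\CC$ with
augmented simplicial and paracyclic objects in a stable $\infty$-category. We give
a short proof that treats both cases at once. Analytic expansion turns stalks into
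finite differences and matches the right adjoints of these functors, so it is an
equivalence by the Barr--Beck theorem. The resulting description of perverse
sheaves follows from an elementary induction, and holds for every $t$-structure on
the coefficients.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Dold--Kan correspondence replaces a simplicial abelian group by a chain
complex. In the paracyclic version of Dwyer and Kan \cite{DK85}, the complex
acquires a second differential $\delta$, opposite to $d$, such that $1-d\delta$ and
$1-\delta d$ are invertible. Complexes of this kind in degrees $\le n$ also classify
perverse sheaves on $\CC^n$ stratified by a complete flag. Dyckerhoff, Heine and
Schneider \cite{DHS26} found the geometric reason for this coincidence.

Let $C$ be $\Rg$ or $\CC$, and stratify $X=\SP^\infty(C)$ by the number of nonzero
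points of a divisor. The \emph{analytic expansion} of a constructible sheaf $F$ on
$X$, with values in a stable bicomplete $\infty$-category, is the presheaf
\[
  \An F(U)=\fib\big(F(X)\to F(U+X)\big).
\]
Here $U$ is a finite disjoint union of intervals in $\RR_{>0}$ or of sectors in
$\CC^*$, and $U+X$ is the set of divisors that meet $U$. The main results of
\cite[Theorems 2.1.1, 2.1.4, 3.1.1, 3.1.4]{DHS26} are as follows.
\begin{enumerate}
\item The functor $\An$ is an equivalence onto augmented simplicial, respectively
paracyclic, objects. It matches support in $\SP^n(C)$ with polynomial degree
$\le n$, and it matches $!$-sheaves, respectively $*!$-sheaves, with complete objects.
\item For $C=\CC$, perverse sheaves correspond to paracyclic objects in the heart
of a $t$-structure. The terms are the vanishing cycles of the power sums.
\item For $C=\Rg$, Verdier duality converts the equivalence into one between
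coherent chain complexes and simplicial objects. On hearts it is the classical
correspondence.
\end{enumerate}
We reprove these statements as Theorems \ref{thm:main}, \ref{thm:perv} and
\ref{thm:verdier}.

\subsection*{The argument}

Let $V$ have components $D_1,\dots,D_k$, and let $x$ be a divisor with one point in
each. The \emph{finite difference} $\partial_VG$ of a presheaf $G$ is the total
cofiber of the cube of its values on unions of the $D_j$. The condition that a
divisor $y$ meets an open set can be decomposed in two ways.
\begin{itemize}
\item Decompose it according to the component that is met. Descent gives
$\partial_V\An F\simeq F_x$.
\item Decompose it according to the point of $y$ that lies in the open set. This is
possible on the universal cover of the $k$th stratum, where the points can be
numbered. The intersections in this cover have convex components, indexed by
morphisms of the simplex or paracyclic category. By the Yoneda lemma, $\An$ takes
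the right adjoint of $F\mapsto F_x$ to the right adjoint of $\partial_V$.
\end{itemize}
Stalks detect equivalences, and so do finite differences. Both sides are therefore
categories of coalgebras over the same comonad.

\begin{exa*}
Take $C=\CC$ and $k=1$. The right adjoint of the stalk sends an object $P$ to the
direct image of the constant sheaf $\ul P$ along $\exp:\CC\to X$. Its analytic
expansion is $U\mapsto\fib(P\to P^{\pi_0(\exp^{-1}U)})$. The two terms represent
evaluation at $\emptyset$ and at a single sector $D$. Their fiber thus represents
$G\mapsto\cof(G(D)\to G(\emptyset))=\partial_DG$.
\end{exa*}

The proof in \cite{DHS26}, the only earlier one we know, goes through a cup--cap
equivalence, conically smooth structures on symmetric products, exodromy on a basis,
and localizations of several posets of open subsets of $\SP^n(\CC)$. It also quotes
the $t$-exactness of vanishing cycles. We need none of these steps, and we can drop
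the assumptions of presentability, accessibility and left completeness made there
for (2).

All definitions are taken from \cite{DHS26}, and several preliminary steps have
counterparts there: the covering by boxes in Proposition \ref{prop:loc}, the
contraction in Lemma \ref{lem:stalk}, formula \eqref{eq:cube}, and the comparison of
power sums with sectors in \S\ref{sub:power}. We prove each of them. The new step is
Proposition \ref{prop:key}. It uses Morton's description of the symmetric products
of a circle \cite{Mor67}, and reading an incidence relation in two ways goes back to
Dowker \cite{Dow52}. Finite differences on manifolds come from Weiss \cite{Wei99},
and the classification of functors by a comonad on their derivatives is due to Arone
and Ching \cite{AC15}. For the stable simplicial correspondence see
\cite[\S1.2.4]{HA} and \cite{Wal22,Ari21}. Algebraic proofs of the abelian paracyclic
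correspondence are given in \cite{Get26,War26}, and a categorification in
\cite{Hei26}.

\section*{Glossary and conventions}

Throughout, $\D$ is a stable bicomplete $\infty$-category, in which all sheaves take
values. We write $\D_{\I}=\Fun(\I^{\op},\D)$, and $\ul P$ for the constant sheaf or
diagram with value $P$. The real and the complex case are treated together, with
$C^*=C\setminus\{0\}$ and the following notation.
\[
\begin{array}{l|ccccc}
 & C & N & M\subset C^* & \widetilde M & \I\\ \hline
\text{real} & \Rg & \mathrm{pt} & \RR_{>0} & \RR_{>0} & \Delta\\
\text{complex} & \CC & S^1 & S^1=\RR/\ZZ & \RR & \Lambda_\infty
\end{array}
\]
An object of $\Lambda_\infty$ is a linear order with a $\ZZ$-action $s\mapsto s+1$,
isomorphic to $\frac1k\ZZ$ for some $k\ge1$. Morphisms are equivariant and weakly
increasing. The \emph{size} of an object of $\I$ is its number of elements,
respectively orbits. Adjoining the empty set to $\I$ gives $\I_+$.

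Let $q$ be a cube in $\D$, indexed by the subsets of a finite set $K$. Its total
fiber is an iterated extension of the objects $q(I)[-|I|]$, and its total cofiber is
$\tcof q\simeq(\tfib q)[|K|]$. Applying $\cof(\fib(P\to Q)\to P)\simeq Q$ in each
direction gives a natural equivalence
\begin{equation}\label{eq:inv}\tag{Inv}
  \tcof_{J\subset K}\ \tfib_{I\subset J}\ q(I)\ \simeq\ q(K).
\end{equation}

We use the following general results.
\begin{enumerate}[label=(G\arabic*)]
\item\label{g:glue} The six operations exist on locally compact Hausdorff spaces
\cite{Vol25a}. If $i$ is a closed embedding with open complement $j$, then a sheaf
$F$ is the same as the triple formed by $i^*F$, $j^*F$ and the \emph{gluing map}
$i^*F\to i^*j_*j^*F$. The fiber of this map is $i^!F$. Locally constant sheaves on a
manifold are representations of its fundamental $\infty$-groupoid \cite[\S3]{Vol25b}.
\item\label{g:hi} Pullback along a stratified homotopy equivalence of locally compact
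Hausdorff spaces with finitely many strata is an equivalence on constructible
sheaves \cite[Theorem 3.4]{Vol25b}. In particular it preserves global sections.
\item\label{g:nerve} A poset of contractible open sets which covers a space, and is
closed under nonempty pairwise intersections, has the weak homotopy type of that
space \cite[Theorem A.3.1]{HA}.
\item\label{g:bb} Let $A:\mathcal S\to\mathcal P$ and
$\partial:\mathcal P\to\mathcal E$ be functors between complete $\infty$-categories.
Suppose that $\partial$ and $\partial A$ are conservative and preserve limits, that
$\partial A$ has a right adjoint $R$, and that the counit
$\partial AR\to\mathrm{id}$ exhibits $AR$ as right adjoint to $\partial$. Then $A$ is
an equivalence. This form of the Barr--Beck theorem is dual to
\cite[Corollary 4.7.3.16]{HA}.
\end{enumerate}

\section{Analytic sheaves and sheaves on symmetric products}

\subsection{Analytic and polynomial sheaves}

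Let $\DD$ be the poset of finite, possibly empty, disjoint unions of open intervals
in $M$. In the complex case we identify an arc with the sector in $\CC^*$ that it
spans. If $U\in\DD$ has components $D_1,\dots,D_k$, we put $K=\{1,\dots,k\}$ and
$D_J=\bigcup_{j\in J}D_j$ for $J\subset K$. For a presheaf $G$ on $\DD$ let
\[
  \partial_UG=\tcof_{J\subset K}G(D_J).
\]

\begin{defi}
An \emph{analytic sheaf} is a functor $G:\DD^{\op}\to\D$ which inverts the inclusions
that are bijective on components. It is \emph{polynomial of degree $\le n$} if
$\partial_UG\simeq0$ whenever $U$ has more than $n$ components. It is \emph{complete}
if $\colim_{U\ne\emptyset}G(U)\to G(\emptyset)$ is an equivalence. The resulting
$\infty$-categories are $\Shan$, $\Sh^{\le n}$ and $(\Shan)^{\cpl}$.
\end{defi}

In the complex case these are the radial analytic sheaves of \cite{DHS26}. Let
$\widetilde U\subset\widetilde M$ be the preimage of $U$, and define
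$\pi:\DD\to\I_+$ by $\pi U=\pi_0(\widetilde U)$. For $k\ge1$ we shall use the convex set
\begin{equation}\label{eq:Y}
  Y=\{y\in\widetilde M^k : y_1\le\dots\le y_k,\ \text{and } y_k\le y_1+1
  \text{ in the complex case}\}.
\end{equation}
The next proposition is well known, cf.\ \cite{AF15} and
\cite[\S2.2, \S3.2]{DHS26}.

\begin{prop}\label{prop:loc}
The functor $\pi^*:\D_{\I_+}\to\Shan$ is an equivalence. It identifies $\Sh^{\le n}$
with the category $\D_{\I_+}^{(n)}$ of presheaves that are right Kan extended from the
objects of size $\le n$.
\end{prop}

\begin{proof}
Since $\pi^*$ is conservative, it suffices to show that the unit $G\to\pi^*\pi_!G$ is
invertible for analytic $G$. The value $\pi_!G(S)$ is the colimit of $G(U)$ over the
opposite of the poset of pairs $(U,\,f:S\to\pi U)$. Let $Q$ be the subposet on which
$f$ is invertible. As $G$ inverts the arrows of $Q$, it is enough to show that $Q$ and
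all slices $Q/(U,f)$ are weakly contractible. This is clear for $S=\emptyset$.

Otherwise let $S$ have size $k$, with consecutive elements $s_1<\dots<s_k$. An
element of $Q$ amounts to open intervals $J_1<\dots<J_k$ in $\widetilde M$, with
$J_k<J_1+1$ in the complex case. The boxes $\prod J_i$ are closed under nonempty
intersections and cover the interior $Y^\circ$ of $Y$. Those belonging to $Q/(U,f)$
cover $Y^\circ\cap\prod f(s_i)$. Both sets are convex and nonempty, so \ref{g:nerve}
applies.

Taking images shows that the subobjects of $\pi U$ of size $\le n$ are cofinal among
all objects of size $\le n$ over $\pi U$. So the Kan extension condition says that
$G(U)\simeq\lim_{|J|\le n}G(D_J)$ for all $U$. Performing the extension one
cardinality at a time, this says that the cubes $J\mapsto G(D_J)$ of dimension $>n$
are Cartesian.
\end{proof}

\subsection{Exit path representations}

Let $X=\SP^\infty(C)$ be the union of the spaces $X_{\le n}=\SP^n(C)$, embedded in one
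another by adding the point $0$. The strata are $X_n=\SP^n(C^*)$, and we write
$i:X_{\le n-1}\to X_{\le n}$ and $j:X_n\to X_{\le n}$ for the inclusions. As
coordinates we take the elementary symmetric functions $e_1,\dots,e_n$ in the complex
case, and the gaps $z_1-z_2,\dots,z_{n-1}-z_n,z_n$ of $z_1\ge\dots\ge z_n$ in the real
case. They give
\[
  X_{\le n}\cong C^n,\qquad X_{\le n-1}\cong C^{n-1}\times\{0\},\qquad
  X_n\cong C^{n-1}\times C^*\simeq N\qquad(n\ge1).
\]
Let $\Sh_\NN(X_{\le n})$ be the category of sheaves that are locally constant on the
strata. Denote by $F_n$ the stalk of $F$ at a base point of $X_n$, chosen in the
contractible subset $C^{n-1}\times\RR_{>0}$. Define $\Phi_n=a^!b^*$, where
\[
  C^{n-1}\times\{0\}\overset{a}{\subset}C^{n-1}\times\Rg\overset{b}{\subset}C^n .
\]
This is the vanishing cycles functor of $e_n$ in the complex case, and $i^!$ in the
real case.

If $Z\subset X_{\le n}$ is locally closed and stable under scaling by $\RR_{>0}$, then
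scaling shows that the inclusion of $Z_\epsilon=Z\cap\SP^n(\{|z|<\epsilon\})$ in $Z$ is
a stratified homotopy equivalence. By \ref{g:hi}, constructible sheaves satisfy
\begin{equation}\label{eq:cone}
  \Gamma(Z,F)\simeq\Gamma(Z_\epsilon,F),\qquad\text{and in particular}\qquad
  F(X_{\le n})\simeq F_0 .
\end{equation}

Regard $N$ as a groupoid and form the join $E=\Delta^0*N*N*\cdots$. Its objects are
$0,1,2,\dots$, each $k\ge1$ has automorphism group $\pi_1N$, and there is exactly one
arrow $k\to l$ for $k<l$. In the real case $E=\NN$. In both cases $\NN\subset E$ is
cofinal, since the comma categories are filtered. Let $E_n\subset E$ be the full
subcategory on $0,\dots,n$.

\begin{prop}\label{prop:exit}
There are equivalences $\Sh_\NN(X_{\le n})\simeq\Fun(E_n,\D)$, $F\mapsto(F_k)_k$, which
are compatible with $i^*$ and with constant objects. Moreover
\[
  i^!F\simeq\fib\big(i^*F\to\ul{\Gamma(X_n,F)}\big),\qquad
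  \Phi_nF\simeq\fib\big(i^*F\to\ul{F_n}\big),
\]
where the last map is given by the arrows $k\to n$ of $E_n$.
\end{prop}

\begin{proof}
A locally constant sheaf $L$ on $X_n$ is pulled back from a sheaf $L'$ on $C^*$. Then
$j_*L$ is the pullback of the direct image of $L'$ to $C$. Indeed, by \ref{g:hi} the
base change map is invertible on products of convex open sets, and these form a basis
closed under intersections. Hence $i^*j_*L$ is constant, and by \eqref{eq:cone} its
value is $\Gamma(X_n,L)\simeq\lim_NL$.

By \ref{g:glue}, an object of $\Sh_\NN(X_{\le n})$ is therefore a triple consisting of
$F'\in\Sh_\NN(X_{\le n-1})$, a diagram $L:N\to\D$ and a map $F'\to\ul{\lim L}$. A
diagram on $E_n=E_{n-1}*N$ is a triple of the same form, so the equivalence follows
by induction. Constant objects correspond at each stage, because on both sides
$P\mapsto\ul P$ is left adjoint to $F\mapsto F_0$. The formula for $i^!$ is
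\ref{g:glue}. The same argument on $C^{n-1}\times\Rg$ gives the one for $\Phi_n$.
\end{proof}

\begin{defi}
The categories of \emph{$*$-sheaves} and \emph{$*!$-sheaves} are
\[
  \Sh^*_\NN(X)=\lim_n\big(\Sh_\NN(X_{\le n}),\,i^*\big),\qquad
  \Sh^{*!}_\NN(X)=\lim_n\big(\Sh_\NN(X_{\le n}),\,\Phi_n\big).
\]
In the real case $*!$-sheaves are called \emph{$!$-sheaves}. A $*$-sheaf $F$ has
sections $F(W)=\lim_n\Gamma(W\cap X_{\le n},F)$ over open sets $W\subset X$. Extension
by zero embeds $\Sh_\NN(X_{\le n})$ in $\Sh_\NN^*(X)$.
\end{defi}

Proposition \ref{prop:exit} gives $\Sh_\NN^*(X)\simeq\Fun(E,\D)$. In particular, limits
of $*$-sheaves exist and are computed on stalks.

\subsection{Analytic expansion}

\begin{lem}\label{lem:stalk}
Let $U\in\DD$ have components $D_1,\dots,D_k$, and let $x=\sum m_ix_i$ with
$x_i\in D_i$ and $m_i\ge1$. Let $W\subset X$ be the open set of divisors with at least
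$m_i$ points in $D_i$ for every $i$. Then $F(W)\to F_x$ is an equivalence for all
$F\in\Sh^*_\NN(X)$.
\end{lem}

\begin{proof}
We may work on $X_{\le n}$ with $n\ge m=\sum m_i$. Identify the open set
$D_i\subset C^*$ with a Euclidean space with origin $x_i$, and define $W^R$ like $W$,
using the open balls of radius $R$. Then $F(W)\simeq\lim_RF(W^R)$, so it suffices to
treat $W^R$.

On each $D_i$ choose a compactly supported function $0\le\chi\le1$ which is $1$ on the
ball, and put $h_t(v)=(1-t\chi(v))v$. Extend $h_t$ to $C$ by the identity. The induced
homotopy of $X_{\le n}$ preserves the strata, $W^R$ and $x+X_{\le n-m}$, and at $t=1$ it
maps $W^R$ into $x+X_{\le n-m}$. So
$F(W^R)\simeq\Gamma(x+X_{\le n-m},F)\simeq F_x$ by \ref{g:hi} and \eqref{eq:cone}.
\end{proof}

For any sheaf $F$ on $X$, define the presheaf $\An F$ on $\DD$ by
$\An F(U)=\fib(F(X)\to F(U+X))$. Given $U$, choose $x_i\in D_i$ and put
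\[
  W_I=\bigcap_{i\in I}(D_i+X),\qquad W_\emptyset=X,\qquad x_I=\sum_{i\in I}x_i .
\]
Descent for the cover of $D_J+X$ by the sets $D_j+X$, followed by \eqref{eq:inv},
gives natural equivalences
\begin{equation}\label{eq:cube}
  \An F(D_J)\simeq\tfib_{I\subset J}F(W_I),\qquad \partial_U\An F\simeq F(W_K).
\end{equation}
For example, let $x=x_K$ and let $x_*P$ be a skyscraper sheaf. The cube
$J\mapsto\An(x_*P)(D_J)$ has the value $P$ at $\emptyset$ and vanishes elsewhere, so
$\partial_U\An(x_*P)=P$.

\begin{prop}\label{prop:diff}
For $F\in\Sh^*_\NN(X)$ the presheaf $\An F$ is analytic, and the map $F\to x_*F_x$
induces an equivalence $\partial_U\An F\simeq F_x$.
\end{prop}

\begin{proof}
Both claims follow from \eqref{eq:cube}, since $F(W_I)\simeq F_{x_I}$ by Lemma
\ref{lem:stalk}.
\end{proof}

\begin{exa}\label{exa:real}
In the real case, Lemma \ref{lem:stalk} applies to $X_{\ge k}=\bigcup_{l\ge k}X_l$:
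take the single interval $\RR_{>0}$ with multiplicity $k$. The diagram
$k\mapsto F(X_{\ge k})$ is thus compatible with $i^*$ and $j^*$, and it is constant on
$E_n$ for $F=j_*L$. By induction on $n$, it is the diagram of Proposition
\ref{prop:exit}. The inclusions $W_I\subset X_{\ge|I|}$ turn \eqref{eq:cube} into
\[
  (\An F)_m\simeq\tfib_{I\subset[m]}F_{|I|}\qquad([m]\in\Delta_+).
\]
All maps involved come from inclusions of open sets, so this formula is functorial. A
morphism $f$ acts through $I\mapsto f(I)$ and the arrows $F_{|f(I)|}\to F_{|I|}$.
\end{exa}

\section{\texorpdfstring{$\SP^\infty(C)$}{SP(C)} and the stable correspondences}

\subsection{The results}

Let $\Fun(E,\D)^0$ consist of the diagrams with zero colimit. Let
$(\D_{\I_+})^{\cpl}$ consist of the presheaves $G$ with
$\colim G|\I^{\op}\simeq G(\emptyset)$. Restriction identifies the latter category with
$\D_\I$.

\begin{thm}[Dyckerhoff--Heine--Schneider]\label{thm:main}
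In both the real and the complex case there is a tower of equivalences
\[
\begin{array}{ccccccc}
\Fun(E,\D)&\simeq&\Sh^*_\NN(X)&\xrightarrow{\ \An\ }&\Shan&\simeq&\D_{\I_+}\\
\cup&&\cup&&\cup&&\cup\\
\Fun(E,\D)^0&\simeq&\Sh^{*!}_\NN(X)&\longrightarrow&(\Shan)^{\cpl}&\simeq&(\D_{\I_+})^{\cpl}\\
\cup&&\cup&&\cup&&\cup\\
\Fun(E_n,\D)&\simeq&\Sh_\NN(X_{\le n})&\longrightarrow&\Sh^{\le n}&\simeq&\D_{\I_+}^{(n)}.
\end{array}
\]
In the real case the top row is given by the formula of Example \ref{exa:real}.
\end{thm}

\begin{proof}
The outer equivalences of the top and bottom rows are Propositions \ref{prop:exit} and
\ref{prop:loc}. The arrows in these rows are treated in \S\ref{sub:equiv}, and the
middle row in \S\ref{sub:complete}.
\end{proof}

\subsection{Finite differences and the expansion equivalence}\label{sub:equiv}

Fix $V\in\DD$ with components $D_1,\dots,D_k$, numbered in increasing (cyclic) order.
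Choose $x_i\in D_i\cap M$ and put $x=\sum x_i$. Let $p:\widetilde X_k\to X_k$ be the
universal cover, and choose a lift $\tilde x$ of $x$. For $P\in\D$, let $S_xP$ be the
extension by zero of $j_*p_*\ul P$. It is constructible by the proof of Proposition
\ref{prop:exit}. Since $\widetilde X_k$ is contractible, $S_x$ is right adjoint to the
stalk functor $\Sh^*_\NN(X)\to\D$ at $x$. The counit is restriction to $\tilde x$.

\begin{prop}\label{prop:key}
The map $\partial_V\An S_xP\simeq(S_xP)_x\to P$ induces, for every analytic sheaf $G$,
an equivalence
\[
  \Map(G,\An S_xP)\longrightarrow\Map(\partial_VG,P).
\]
\end{prop}

\begin{proof}
Write $P^Z$ for the global sections of $\ul P$ on a space $Z$. The radial deformation
retraction of $X_k$ onto $\SP^k(M)$ preserves every set $U+X$. To compute $\An S_xP$ we
may therefore replace $\widetilde X_k$ by the universal cover of $\SP^k(M)$, which is
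the set $Y$ of \eqref{eq:Y} (a point if $k=0$). This is clear in the real case. In the
complex case, a point of $Y$ is a weakly increasing enumeration of the preimage in $\RR$
of a divisor, and the deck group shifts the enumeration. We take $\tilde x\in Y$ with
$\tilde x_i$ lying over $x_i$.

For $I\subset K$ and $U\in\DD$ put
\[
  Y_I(U)=\{y\in Y: y_i\in\widetilde U\text{ for all }i\in I\},\qquad
  H_I(U)=P^{Y_I(U)} .
\]
The sets $Y_{\{i\}}(U)$ cover $p^{-1}(U+X)$, so descent gives
\begin{equation}\label{eq:dual}
  \An S_xP\simeq\tfib_{I\subset K}H_I .
\end{equation}

A point $y\in Y_I(U)$ defines a morphism $\pi D_I\to\pi U$ in $\I_+$, which sends the
component of $\tilde x_i$ to the component of $y_i$. The fibers of the resulting
locally constant map
\[
  Y_I(U)\longrightarrow\Hom_{\I_+}(\pi D_I,\pi U)
\]
are convex. They are also nonempty. To see this, mark one point in each component of
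$U\cap M$, use lifts of the marked points as the coordinates $y_i$ for $i\in I$, and fill
in the other coordinates by repetition. Hence $H_I(U)\simeq P^{\Hom(\pi D_I,\pi U)}$,
naturally in $U$. The point $\tilde x\in Y_I(D_I)$ defines the identity morphism. By
Proposition \ref{prop:loc} and the Yoneda lemma, evaluating at $D_I$ and restricting to
$\tilde x$ therefore gives an equivalence
\begin{equation}\label{eq:yoneda}
  \Map(G,H_I)\simeq\Map(G(D_I),P).
\end{equation}

It remains to take total fibers over $I$. Let $G^\square$ be the cube
$J\mapsto G(D_J)$. Let $h_I$ be the cube $J\mapsto P^{Y_I(D_J)\cap\{\tilde x\}}$, which
is $P$ for $J\supset I$ and zero otherwise. Restriction to $\tilde x$ gives maps
\[
  \Map(G,H_I)\longrightarrow\Map(G^\square,h_I),
\]
natural in $I$. They are equivalences, since the target is $\Map(G(D_I),P)$ and the map
is \eqref{eq:yoneda}. The descent argument for \eqref{eq:dual}, applied to
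$\{\tilde x\}\subset Y$, identifies $\tfib_Ih_I$ with $\An(x_*P)^\square$. We conclude
that the map $S_xP\to x_*P$ induces an equivalence
\[
  \Map(G,\An S_xP)\simeq\Map\big(G^\square,\An(x_*P)^\square\big).
\]
The cube $\An(x_*P)^\square$ is $P$ at $\emptyset$ and zero elsewhere. So applying
$\tcof$ identifies the right side with $\Map(\partial_VG,P)$, and the composite is the
map in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, top and bottom rows]
For each $k\ge0$ choose $V_k$ with $k$ components and a divisor $x^k$ as above, and put
\[
  \partial=(\partial_{V_k})_k:\Shan\longrightarrow\prod_{k\ge0}\D .
\]
This functor preserves limits, since $\D$ is stable. It is also conservative. Indeed, if
$\partial G\simeq0$ and $G$ vanishes on objects of size $<k$, then
$G(V_k)[k]\simeq\partial_{V_k}G\simeq0$, and all objects of size $k$ in $\I_+$ are
isomorphic.

By Proposition \ref{prop:diff}, the composite $\partial\An$ takes one stalk on each
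stratum. It is conservative and preserves limits, and it follows that $\An$ preserves
limits. The right adjoint of $\partial\An$ is $R(P_k)_k=\prod_kS_{x^k}P_k$, and
Proposition \ref{prop:key} says that $\An R$ is right adjoint to $\partial$ with the same
counit. By \ref{g:bb}, $\An$ is an equivalence.

By Proposition \ref{prop:diff} again, $\An F$ has degree $\le n$ exactly when $F$
vanishes on $X_k$ for all $k>n$. This gives the bottom row.
\end{proof}

\subsection{\texorpdfstring{$*!$}{*!}-sheaves and completeness}\label{sub:complete}

The two propositions below give the middle row of Theorem \ref{thm:main}.

\begin{prop}
For $F\in\Fun(E,\D)$ the following are equivalent: $\colim F\simeq0$; the analytic sheaf
$\An F$ is complete; the corresponding object of $\D_{\I_+}$ lies in
$(\D_{\I_+})^{\cpl}$.
\end{prop}

\begin{proof}
By \eqref{eq:cube}, $\An\ul P$ has the value $P$ at $\emptyset$ and vanishes elsewhere.
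Since $\An$ is fully faithful,
\[
  \Map(\colim F,P)\simeq\Map(F,\ul P)\simeq\Map(\An F,\An\ul P)
  \simeq\Map\Big(\cof\big(\colim_{U\neq\emptyset}\An F(U)\to\An F(\emptyset)\big),P\Big)
\]
for all $P$. The last step can be carried out over $\DD$ or over $\I_+$.
\end{proof}

\begin{prop}\label{prop:shriek}
There is an equivalence $\Fun(E,\D)^0\simeq\Sh^{*!}_\NN(X)$ with components
\[
  F\longmapsto F^{(n)}=\fib\big(F|E_n\to\ul{F_{n+1}}\big)=\Phi_{n+1}(F|X_{\le n+1}).
\]
\end{prop}

This is how we regard $*!$-sheaves as $*$-sheaves. A sheaf $F$ supported on $X_{\le m}$
has $\colim F\simeq\colim_kF_k\simeq0$, and $F^{(n)}=F$ for $n\ge m$. So the
identification respects the tower.

\begin{proof}
Let $E'\subset E$ be obtained by deleting the object $0$, and put $E'_n=E'\cap E_n$. We
view $E_n^{\rhd}$ as a subcategory of $E$, with cone point $n+1$. The subcategories
$R_n=(E_n')^{\rhd}$ increase with $n$ and have union $E'$.

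For a diagram $H$ on $E_n^{\rhd}$ put $rH=\fib(\ul{H_0}\to H)|R_n$. Define
$\rho_n:\Fun(E_n,\D)\to\Fun(R_n,\D)$ by extending by zero at $n+1$ and applying $r$. This
functor replaces a morphism $\ul{F_0}\to F|E_n'$ by the morphism from its fiber to
$\ul{F_0}$, so it is an equivalence. Since $r$ is exact and kills constant diagrams,
\begin{equation}\label{eq:rho}
  \rho_n\fib\big(H|E_n\to\ul{H_{n+1}}\big)\simeq rH,
\end{equation}
naturally in $H$. By Proposition \ref{prop:exit}, the $\rho_n$ thus turn $\Phi_{n+1}$ into
restriction along $R_n\subset R_{n+1}$. Hence $\Sh^{*!}_\NN(X)\simeq\Fun(E',\D)$.

In the same way, passing to $\fib(\ul{F_0}\to F)\to\ul{F_0}$ identifies $\Fun(E,\D)$ with
the category of cocones on $E'$. The subcategory $\Fun(E,\D)^0$ corresponds to the
colimit cocones, and hence to $\Fun(E',\D)$. The composite equivalence has the stated
components by \eqref{eq:rho}.
\end{proof}

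\section{Perverse sheaves and the abelian correspondences}

\subsection{The results}

Suppose that $\D$ has a $t$-structure $(\D^{\le0},\D^{\ge0})$ with heart $\A$. The
\emph{perverse} $t$-structure on $\Sh_\NN(X_{\le n})$ is defined inductively by gluing
\cite[Th\'eor\`eme 1.4.10]{BBD82}:
\begin{align*}
  F\in\pD^{\le0}&\iff F_n[-n]\in\D^{\le0}\ \text{ and }\ i^*F\in\pD^{\le0},\\
  F\in\pD^{\ge0}&\iff F_n[-n]\in\D^{\ge0}\ \text{ and }\ i^!F\in\pD^{\ge0}.
\end{align*}
In the complex case this is the middle perversity. For $m\ge1$ let
$p_m=z_1^m+z_2^m+\cdots$, and let $\Phi_{p_m}=a^!b^*$ be formed with the inclusions
$p_m^{-1}(0)\subset p_m^{-1}(\Rg)\subset\SP^n(\CC)$.

\begin{thm}\label{thm:perv}
For any $t$-structure on $\D$, the functors $\Phi_n$ are $t$-exact, and so is the
equivalence $\An:\Sh^{*!}_\NN(X)\simeq\D_\I$ with the termwise $t$-structure on $\D_\I$.
In the complex case it restricts to an equivalence
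\[
  \Perv^{*!}(\SP^\infty(\CC);\A):=\lim_n\Perv_\NN(\SP^n(\CC);\A)\ \simeq\
  \A_{\Lambda_\infty}.
\]
The term of size $m$ of the paracyclic object attached to $F$ is
$(\Phi_{p_m}F^{(n)})_0$, for any $n\ge m$.
\end{thm}

\begin{proof}
See \S\ref{sub:texact} for $t$-exactness and \S\ref{sub:power} for the power sums.
\end{proof}

In the real case, let $\coSh_\PP(X_{\le n})^0$ be the category of cosheaves that are
constructible for the stratification by multiplicities and vanish at divisors with a
multiple nonzero point. Let $\Ch_{[0,n]}(\D)$ be the category of contravariant cubes on
the subsets of $\{1,\dots,n\}$ that vanish except at the initial segments
$\{1,\dots,k\}$, $0\le k\le n$. Their limits under restriction are $\coSh^*_\PP(X)^0$
and $\Ch_{\ge0}(\D)$.

\begin{thm}\label{thm:verdier}
In the real case, Verdier duality and analytic expansion give equivalences
\[
  \Ch_{\ge0}(\D)\simeq\coSh^*_\PP(X)^0\simeq\Sh^{!}_\NN(X)\simeq(\Shan)^{\cpl}
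  \simeq\D_\Delta .
\]
For any $t$-structure on $\D$ the composite is $t$-exact for the termwise
$t$-structures. On hearts it is the classical Dold--Kan correspondence
$\Ch_{\ge0}(\A)\simeq\A_\Delta$.
\end{thm}

\begin{proof}
See \S\ref{sub:verdier}.
\end{proof}

\subsection{\texorpdfstring{$t$}{t}-exactness}\label{sub:texact}

For $F\in\Sh^*_\NN(X)$ put
\[
  B_k(F)=\fib(F_k\to F_{k+1})[-k].
\]
If $F$ lives on $X_{\le n}$, then $B_n(F)=F_n[-n]$, and Proposition \ref{prop:exit} gives
$B_k(\Phi_nF)\simeq B_k(F)$ for $k<n$.

\begin{lem}\label{lem:perv}
A sheaf $F\in\Sh_\NN(X_{\le n})$ lies in $\pD^{\le0}$, respectively $\pD^{\ge0}$, if and
only if all $B_k(F)$ lie in $\D^{\le0}$, respectively $\D^{\ge0}$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\Theta$ be the constant sheaf
$\ul{F_n}[-1]$ on $X_{\le n-1}$. Then $B_{n-1}(\Theta)=B_n(F)$, and all other
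$B_k(\Theta)$ vanish. Proposition \ref{prop:exit} gives fiber sequences
\[
  \Theta\to\Phi_nF\to i^*F,\qquad i^!F\to\Phi_nF\to\Theta',
\]
where $\Theta'$ is constant with value $\fib(\Gamma(X_n,F)\to F_n)$. Thus $\Theta'=0$ in
the real case, and $\Theta'\simeq\Theta$ in the complex case, where $X_n\simeq S^1$.

If $B_n(F)\in\D^{\le0}$, then $\Theta\in\pD^{\le0}$ by induction. The first sequence then
shows that $i^*F\in\pD^{\le0}$ if and only if $\Phi_nF\in\pD^{\le0}$. Likewise, if
$B_n(F)\in\D^{\ge0}$, the second shows that $i^!F\in\pD^{\ge0}$ if and only if
$\Phi_nF\in\pD^{\ge0}$. Now apply the induction hypothesis to $\Phi_nF$.
\end{proof}

Hence $\Phi_n$ is $t$-exact, and $\Sh^{*!}_\NN(X)$ inherits a $t$-structure whose heart is
the limit of the hearts. Since $B_k(F^{(n)})\simeq B_k(F)$ for $k\le n$, the criterion of
Lemma \ref{lem:perv} also describes this $t$-structure.

Let $U$ have components $D_0,\dots,D_m$. For $I\subset\{1,\dots,m\}$ put $I'=I\cup\{0\}$
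and $q(I)=\fib(F(W_I)\to F(W_{I'}))$. We claim that, naturally in $F$,
\begin{equation}\label{eq:edge}
  q(I)[-k]\simeq B_k(F),\qquad k=|I|.
\end{equation}
By Lemma \ref{lem:stalk} we may restrict $F$ to $X_{\le k+1}$. There $W_{I'}$ lies in the
open stratum, so $F(W_I)\to F(W_{I'})$ factors through $(j_*j^*F)(W_I)$. By Lemma
\ref{lem:stalk} for $F$ and $j_*j^*F$, the first factor is the gluing map
$F_{x_I}\to\Gamma(X_{k+1},F)$, and the second is evaluation at $x_{I'}$. The strata are
connected, so the composite is isomorphic to $F_k\to F_{k+1}$. This proves the claim.

By \eqref{eq:cube}, $\An F(U)\simeq\tfib q$. This is an iterated extension of the objects
$B_0(F),\dots,B_m(F)$, so $\An$ is $t$-exact. A $t$-exact equivalence restricts to an
equivalence of hearts.

\subsection{Vanishing cycles of power sums}\label{sub:power}

Let $C=\CC$ and $U=\{z:\re z^m>0\}$, a union of $m$ sectors. For a $*!$-sheaf $F$ and
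$n\ge m$, formula \eqref{eq:cube} and Lemma \ref{lem:stalk} give
$\An F(U)\simeq\An(F^{(n)})(U)$, because a constant cube of positive dimension has zero
total fiber. The following lemma therefore completes the proof of Theorem \ref{thm:perv}.

\begin{lem}
For $F\in\Sh_\NN(\SP^n(\CC))$ we have $(\Phi_{p_m}F)_0\simeq\An F(U)$.
\end{lem}

\begin{proof}
By \ref{g:glue} and \eqref{eq:cone}, the left side is the fiber of
$F(X)\to\Gamma(p_m^{-1}(\RR_{>0}),F)$. By \ref{g:hi}, it suffices to show that the
following inclusions of subsets of $X_{\le n}$ are stratified homotopy equivalences:
\[
  p_m^{-1}(\RR_{>0})\ \subset\ \{\re p_m>0\}\ \subset\ U+X .
\]
For the first, rotate a divisor $y$ through the angle $-t\arg(p_m(y))/m$, where
$0\le t\le1$. For the second, put $u(z)=\max(0,\re z^m)$ and
$\phi_t(z)=z\,(1+tu(z))^{1/m}$ for $t\ge0$. Then
\[
  \re p_m(\phi_ty)=\re p_m(y)+t\,\sigma(y),\qquad \sigma(y)=\sum_iu(y_i)^2,
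\]
and $\sigma>0$ exactly on $U+X$. Letting $t$ run from $0$ to
$(1+|\re p_m(y)|)/\sigma(y)$ gives a homotopy which preserves the strata and both open
sets, and ends in the smaller one.
\end{proof}

\subsection{Verdier duality and chain complexes}\label{sub:verdier}

Let $C=\Rg$. In the gap coordinates $t_1,\dots,t_n$, the components of the multiplicity
strata of $X_{\le n}\cong\Rg^n$ are the open faces of the orthant. Each face is indexed
by the set $T$ of its positive coordinates. It lies in $X_{\max T}$, where
$\max\emptyset=0$, and its divisors have no multiple nonzero point exactly when $T$ is an
initial segment. Put $O_T=\{t_i>0\text{ for all }i\in T\}$.

We use two standard facts about the orthant \cite[\S3 and Proposition 4.6]{Vol25b}.
Evaluation on the $O_T$ identifies sheaves and cosheaves that are constructible along the
faces with covariant and contravariant cubes. Verdier duality $\V F=\Gamma_c(-,F)$ is an
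equivalence between these two categories. For $n=1$ we have
$\Gamma_c(\Rg,F)\simeq\fib(F_0\to F_1)$ and $\Gamma_c(\RR_{>0},F)\simeq F_1[-1]$. Pushing
forward one coordinate at a time gives
\begin{equation}\label{eq:V}
  \V F(O_T)\simeq\Big(\tfib_{S\supset T}F(O_S)\Big)[-|T|].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:verdier}]
Let $F$ be constructible along the faces. It lies in $\Sh_\NN(X_{\le n})$ exactly when the
objects
\[
  \varphi_i(S)=\fib\big(F(O_S)\to F(O_{S\cup\{i\}})\big),\qquad i\notin S,\quad i<\max S,
\]
all vanish. A set $T$ fails to be an initial segment exactly when there is an $i\notin T$
with $i<\max T$. In that case \eqref{eq:V} is a shift of the total fiber of the
$\varphi_i(S)$ over $S\supset T$, $i\notin S$. By descending induction on $T$, all these
total fibers vanish if and only if all $\varphi_i(S)$ do. Hence
\[
  \V:\Sh_\NN(X_{\le n})\simeq\coSh_\PP(X_{\le n})^0\simeq\Ch_{[0,n]}(\D).
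\]
Since $\V i^!\simeq i^*\V$, we may pass to the limit. Together with Theorem
\ref{thm:main}, this gives the stated equivalences.

For $T=\{1,\dots,k\}$, take fibers in the direction $k+1$ in \eqref{eq:V}. Only $S=T$
contributes, so the term of degree $k$ of the complex is $B_k(F)$. By Lemma \ref{lem:perv}
and Theorem \ref{thm:perv}, the composite equivalence is $t$-exact.

It remains to identify the induced equivalence $B:\A_\Delta\to\Ch_{\ge0}(\A)$. Let
$G=\An F$ lie in the heart. Formulas \eqref{eq:cube}, \eqref{eq:inv} and \eqref{eq:edge}
give
\[
  B_m(F)\simeq\tfib_{J\subset\{1,\dots,m\}}G(D_{J\cup\{0\}}).
\]
Applying $H^0$ yields $B_m(F)\cong\bigcap_{i=1}^m\ker(d_i:G_m\to G_{m-1})$, naturally in
$G$. So $B$ has the same terms as the normalized chain functor.

Composing $B$ with the inverse of that functor, we obtain an autoequivalence of
$\Ch_{\ge0}(\A)$ of the form $(A_\bullet,d)\mapsto(A_\bullet,d')$. Consider the complexes
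$\mathrm{id}:a\to a$ in degrees $m$ and $m-1$. Naturality for maps out of them shows that
$d'=z_md$ in degree $m$, for a natural endomorphism $z_m$ of $\mathrm{id}_\A$. These
complexes also lie in the essential image, so $z_m$ is invertible. Multiplication by
$z_1\cdots z_m$ in degree $m$ is then a natural isomorphism
$(A_\bullet,d')\cong(A_\bullet,d)$. Thus $B$ is isomorphic to the normalized chain functor.
\end{proof}

\end{document}
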